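\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\wv}{\widehat{v}}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}

\title{Asymptotic resurgence in Noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

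\begin{document}

\begin{abstract}
Let $I$ be an ideal in an arbitrary Noetherian ring. We show that the asymptotic resurgence $\rho_a(I)$ is the maximum of finitely many ratios attached to Rees valuations on quotients of completed localizations. When it is finite, the least $s$ with $I^{(s)}\subset I^r$ differs from $\rho_a(I)r$ by a bounded amount. This extends and sharpens the formula of DiPasquale, Francisco, Mermin, and Schweig, and it identifies the exact growth rate in Swanson's theorem on ideal topologies. Examples show that the Rees valuations of $I$ itself do not suffice, and that the bounded error need not be eventually periodic.

In a regular domain we also prove a valuative formula in which the powers of $I$ are replaced by an arbitrary, possibly non-Noetherian, filtration.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

An ideal $I$ in a Noetherian ring $R$ has ordinary powers $I^r$ and symbolic powers $I^{(s)}=I^sR_W\cap R$. Here $W$ is the complement of the union of the associated primes of $I$ or, in another common convention, of its minimal primes. The \textit{containment problem} asks for which $r$ and $s$ we have $I^{(s)}\subset I^r$. Solving it amounts to knowing the function
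\[
\sigma(r)=\inf\{s\ge 0: I^{(s)}\subset I^r\}.
\]
Schenzel~\cite{Sch85,Sch86} determined when $\sigma$ takes only finite values, in terms of associated primes of completions. Swanson~\cite{S00} proved that in this case $\sigma(r)\le hr$ for some $h$. In a regular ring one may take $h$ to be at most the dimension~\cite{ELS01,HH02,MS18,Mur22}.

The resurgence of Bocci and Harbourne~\cite{BH10} and the asymptotic resurgence of Guardo, Harbourne, and Van Tuyl~\cite{GHV13} measure the growth of $\sigma$:
\[
\rho(I)=\sup\left\{\frac sr: I^{(s)}\not\subset I^r\right\},\qquad
\rho_a(I)=\sup\left\{\frac sr: I^{(st)}\not\subset I^{rt}\text{ for all }t\gg0\right\}.
\]
For a valuation $v$, the \textit{skew Waldschmidt constant} is $\wv(I)=\lim v(I^{(s)})/s$. The main theorem of DiPasquale, Francisco, Mermin, and Schweig~\cite[Theorem~4.10 and Corollary~4.14]{DFMS19} says that in a polynomial ring
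\begin{equation}\label{eq:DFMS}
\rho_a(I)=\sup\left\{\frac sr: I^{(s)}\not\subset\overline{I^r}\right\}=\max_v\frac{v(I)}{\wv(I)},
\end{equation}
where $v$ runs over the Rees valuations of $I$.

The most general version of~\eqref{eq:DFMS} that we know is due to H\`a, Kumar, Nguyen, and Nguyen~\cite{HKNN23}. They compare two filtrations in a domain, and they obtain $\sigma(r)=\rho_a(I)r+o(r)$; see also~\cite{DNS22}. They assume that the second filtration has a standard graded Veronese subalgebra, and that the Rees algebra of its integral closures is finite over its own Rees algebra. For a radical ideal in a polynomial ring, the error $o(r)$ can be replaced by $O(1)$, as one can read off from the estimates of DiPasquale and Drabkin~\cite[Sections~2 and~4]{DD21}.

These arguments all pass from $\overline{I^r}$ to $I^r$ by a containment $\overline{I^{r+k}}\subset I^r$. In a general Noetherian ring no such $k$ exists, and~\eqref{eq:DFMS} itself can fail.

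\begin{example}\label{ex:embedded}
Let $R=\kk[x,y,z,u]/(u^2,u(xy-z^2))$ and let $I$ be the prime ideal $(x,z,u)$. Put $S=\kk[x,y,z]$, $\p=(x,z)S$, and $D=S/(xy-z^2)$. Then $R=S\oplus uD$, and
\[
I^r=\p^r\oplus u(\p D)^{r-1},\qquad I^{(s)}=\p^s\oplus u(\p D)^{(s-1)},\qquad \overline{I^r}=\p^r\oplus uD.
\]
Thus $I^{(s)}\subset\overline{I^s}$, and~\eqref{eq:DFMS} predicts $\rho_a(I)=1$. Now write $x=a^2$, $z=ab$, $y=b^2$ in $D$. The ideal $(\p D)^{(n)}$ is spanned by the monomials $a^ib^j$ of even degree with $i\ge n$, and $(\p D)^n$ is spanned by those which also have $i+j\ge 2n$. It follows that $\sigma(r)=2r-2$ for $r\ge2$, so $\rho_a(I)=2$.
\end{example}

The value $2$ in Example~\ref{ex:embedded} comes from a valuation on the embedded component $D$. We show that valuations of this kind are all that is missing. Consider the finitely many complete local domains
\[
D=\widehat{R_P}/\q,\qquad P\in\bigcup_{r\ge1}\Ass(R/I^r),\quad \q\in\Ass(\widehat{R_P}).
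\]
We call the Rees valuations of the ideals $ID$ the \textit{formal Rees valuations} of $I$, and we compute their skew Waldschmidt constants from the ideals $I^sD_W\cap D$. Our main result is Theorem~\ref{thm:main}. It says that for every proper ideal of every Noetherian ring,
\[
\rho_a(I)=\max\left\{\frac{v(I)}{\wv(I)}: v\text{ is a formal Rees valuation of }I\right\}
\]
and
\[
\sigma(r)=\rho_a(I)\,r+O(1).
\]
When $\rho_a(I)=\infty$, the second statement means that $\sigma(r)=\infty$ for large $r$. The theorem holds for any multiplicative set $W$, and with $I^r$ replaced by the powers of any other proper ideal. Swanson's theorem is a consequence. We also deduce that~\eqref{eq:DFMS} holds as written in every domain whose completed localizations have no embedded primes. This includes all Cohen--Macaulay domains, even analytically ramified ones.

The error term cannot be improved to an eventually periodic function, even for a prime ideal in a normal surface singularity with $\rho_a(I)$ an integer (Example~\ref{ex:nonperiodic}).

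Our second result removes the finiteness hypotheses on the second filtration when the first consists of symbolic powers in a regular domain. Theorem~\ref{thm:filtration} shows that the asymptotic resurgence against any filtration $\fb_\bullet$ with $I\subset\sqrt{\fb_1}$ is unchanged by taking integral closures, and that it equals $\wv(\fb_\bullet)/\wv(I)$ for a single semivaluation $v$. Unlike the main theorem, this statement does not extend to all Noetherian rings (Example~\ref{ex:singular}).

The main theorem is proved in the last section. Section~\ref{s:domains} treats complete local domains, where big Cohen--Macaulay algebras control the convergence of $v(I^{(s)})/s$. Section~\ref{s:examples} contains the examples and the theorem on filtrations. Section~\ref{s:main} reduces the general case to Section~\ref{s:domains}. The difficulty there is to lift symbolic powers through nilpotents without changing the growth rate.

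\section{Asymptotic resurgence for complete local domains}\label{s:domains}

We first fix notation for the whole paper. Our reference for integral closures and Rees valuations is~\cite{SH06}.

\begin{notation}\label{n:setup}
Let $R$ be a Noetherian ring, $W\subset R$ a multiplicative set, $I$ an ideal generated by $\mu\ge1$ elements, and $J$ a proper ideal. If $M$ is a finitely generated module over a Noetherian $R$-algebra, put
\begin{align*}
I_M^{(s)}&=\{x\in M: wx\in I^sM\text{ for some }w\in W\},\\
\sigma_M(r)&=\inf\{s\ge0: I_M^{(s)}\subset J^rM\}\in\N\cup\{\infty\}.
\end{align*}
We omit the subscript when $M=R$. The function $\sigma_M$ is nondecreasing. We define $\rho(I,J)$ and $\rho_a(I,J)$ as in the introduction with $J^r$ in place of $I^r$, and we set $\sup\varnothing=0$.
\end{notation}

\begin{definition}\label{d:slope}
For $\rho\in[0,\infty)$, we say that $\sigma_M$ has \emph{slope} $\rho$ if $|\sigma_M(r)-\rho r|$ is bounded. We say that it has slope $\infty$ if $\sigma_M(r)=\infty$ for all $r\gg0$.
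\end{definition}

\begin{remark}\label{r:limit}
Suppose $\sigma(r)/r\to\rho$. For large $t$, the containment $I^{(st)}\subset J^{rt}$ holds if $s/r>\rho$ and fails if $s/r<\rho$. Hence $\rho_a(I,J)=\rho$. In particular, the slope of $\sigma$, if it exists, is the asymptotic resurgence.
\end{remark}

Valuations on a domain are taken to be real-valued and nonnegative on the domain, with $v(0)=\infty$. The sequence $v(I^{(s)})$ is subadditive, so
\[
\wv(I)=\lim_{s\to\infty}\frac{v(I^{(s)})}{s}=\inf_{s\ge1}\frac{v(I^{(s)})}{s}.
\]
To avoid exceptions, we declare that the zero ideal of a domain has one Rees valuation, the trivial one. For $a\in(0,\infty]$ we set $a/0=\infty$ and $a/\infty=0$.

For the rest of this section $R=D$ is a complete local domain. We need the following form of the Brian\c{c}on--Skoda theorem.

\begin{theorem}\label{t:BS}
Every complete local domain $D'$ has a balanced big Cohen--Macaulay algebra $B$ such that $\overline{\fa^{s+\mu-1}}\subset\fa^sB$ for all $s\ge1$ and every ideal $\fa\subset D'$ generated by $\mu$ elements.
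\end{theorem}

In characteristic $p$ one takes the absolute integral closure; see~\cite{HH92} and~\cite[Theorem~7.1]{HH95}. In mixed characteristic one takes its $p$-adic completion; see~\cite{Bha20} and the corollary to the main theorem of~\cite{RS24}. For equal characteristic zero, see~\cite[(7.7) and Theorem~7.14]{AS07}.

We use two further facts about a balanced big Cohen--Macaulay algebra $B$ over a complete local domain $D$. It is flat over any regular local subring over which $D$ is module-finite~\cite[(6.7)]{HH92}. It is also solid, which means that there is a $D$-linear map $\varphi:B\to D$ with $\varphi(1)\ne0$~\cite[Section~2]{Hoc94}. The next lemma shows that $B$ is flat over $D$ up to a fixed multiplier.

\begin{lemma}\label{l:almostflat}
There is a nonzero $c\in D$ such that
\[
c\,(\fa B:_Bw)\subset(\fa:_Dw)B
\]
for every balanced big Cohen--Macaulay $D$-algebra $B$, every ideal $\fa\subset D$, and every $w\in D$.
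\end{lemma}
\begin{proof}
Choose a complete regular local subring $A\subset D$ such that $D$ is module-finite over $A$ and $L=\Frac D$ is separable over $F=\Frac A$. This is possible by the Cohen structure theorem if $L$ has characteristic zero, and by the Cohen--Gabber theorem~\cite{KS18} otherwise. Multiply the separability idempotent of $L\otimes_FL$ by a suitable nonzero element of $A$. Since $D$ is finite over $A$, we obtain $e=\sum a_i\otimes b_i\in D\otimes_AD$ with
\[
(x\otimes1)e=(1\otimes x)e\quad\text{for all }x\in D,\qquad c:=\sum a_ib_i\ne0.
\]

The module $E=D\otimes_AB$ is flat over $D$, acting on the left factor. The map $\iota:B\to E$ given by $\iota(b)=\sum a_i\otimes b_ib$ is $D$-linear, and its composite with the multiplication map $E\to B$ is multiplication by $c$. If $wb\in\fa B$, then $w\iota(b)\in\fa E$, so $\iota(b)\in(\fa:_Dw)E$ by flatness. Applying the multiplication map gives $cb\in(\fa:_Dw)B$.
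\end{proof}

\begin{proposition}\label{p:convergence}
Let $c$ be as in Lemma~\ref{l:almostflat}. For every valuation $v$ on $D$ and every $s\ge1$,
\[
s\,\wv(I)\le v(I^{(s)})\le(s+\mu)\,\wv(I)+v(c).
\]
\end{proposition}
\begin{proof}
The first inequality holds because $\wv(I)$ is an infimum. For the second, let $n\ge1$ and $f\in I^{(n(s+\mu))}$, and choose $w\in W$ with $wf\in I^{n(s+\mu)}$. Let $g$ be an $n$th root of $f$ in an algebraic closure of $\Frac D$. Then $D'=D[g]$ is a complete local domain. Let $B$ be the $D'$-algebra of Theorem~\ref{t:BS}; it is also balanced big Cohen--Macaulay over $D$.

Since $(wg)^n\in(I^{s+\mu}D')^n$, we have $wg\in\overline{I^{s+\mu}D'}\subset I^sB$. By Lemma~\ref{l:almostflat},
\[
cg\in(I^s:_Dw)B\subset I^{(s)}B.
\]
Hence $(c^nf)^m\in(I^{(s)})^{nm}B$ for all $m$. Applying $\varphi$ gives $\varphi(1)(c^nf)^m\in(I^{(s)})^{nm}$. Take values, divide by $m$, and let $m\to\infty$. This yields $nv(c)+v(f)\ge nv(I^{(s)})$. As $f$ was arbitrary,
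\[
v(I^{(s)})\le v(c)+\frac{v(I^{(n(s+\mu))})}{n}.
\]
Now let $n\to\infty$.
\end{proof}

\begin{remark}
The idea of extracting a root of $f$ and applying a Brian\c{c}on--Skoda theorem is due to Hochster and Huneke~\cite{HH02}. Murayama~\cite{Mur22} carried it out with big Cohen--Macaulay algebras over regular rings. For affine domains, an estimate like Proposition~\ref{p:convergence} also follows from the containments in~\cite{HH02} that use the Jacobian ideal as a multiplier. Lemma~\ref{l:almostflat} is the classical argument with the Noether different.
\end{remark}

\begin{theorem}\label{t:domain}
If $D$ is a complete local domain, then $\sigma_D$ has slope $\rho=\max_v v(J)/\wv(I)$, where $v$ runs over the Rees valuations of $J$.
\end{theorem}
\begin{proof}
If $I^{(1)}=0$, then $\sigma_D\le1$ and $\wv(I)=\infty$ for every $v$, so the slope and $\rho$ are both $0$. Assume that $I^{(1)}\ne0$. Then every $I^{(s)}$ is nonzero and every $\wv(I)$ is finite. If $J=0$, the slope and $\rho$ are both $\infty$. So assume also that $J\ne0$.

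Let $v$ be a Rees valuation attaining $\rho$. If $r\ge1$ and $I^{(s)}\subset J^r$, then $s\ge1$, and Proposition~\ref{p:convergence} gives
\[
rv(J)\le(s+\mu)\wv(I)+v(c).
\]
If $\wv(I)=0$, this bounds $r$, and the slope is $\infty=\rho$. Otherwise $\rho$ is finite and $\sigma_D(r)\ge\rho r-\mu-v(c)/\wv(I)$.

For the upper bound, Rees's theorem on analytically unramified rings~\cite[Chapter~9]{SH06} gives a $k$ with $\overline{J^{r+k}}\subset J^r$ for all $r$. If $s\ge\rho(r+k)$, then every Rees valuation $v$ of $J$ satisfies $v(I^{(s)})\ge s\wv(I)\ge(r+k)v(J)$. Thus $I^{(s)}\subset\overline{J^{r+k}}\subset J^r$, and $\sigma_D(r)\le\rho(r+k)+1$.
\end{proof}

\section{Counterexamples and the regular case}\label{s:examples}

This section opens with two examples that limit possible improvements of the main theorem. We then turn to arbitrary filtrations. Throughout the section, $W$ is the complement of the union of the associated primes of $I$.

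The first example shows that completions are needed even when $R$ is a domain. The phenomenon is the one detected by Schenzel's criterion.

\begin{example}\label{ex:domain}
The ring $T=\kk[[x,y,u]]/(u^2,ux)$ contains a field and has positive depth. By a theorem of Lech~\cite{Lec86}, it is the completion of a Noetherian local domain $(R,\m)$. After changing $y$ by an element of $\m^2T$, we may assume that $y\in R$. The ideal $yT$ has the single minimal prime $Q=(y,u)$, and $QT_Q=yT_Q$. By flatness, $I=Q\cap R$ is the only minimal prime of $yR$, and $IR_I=yR_I$. Since $\dim R/I=1$, we get $I^{(s)}=y^sR:\m^\infty$, and therefore
\[
I^{(s)}T=y^sT:\m^\infty=(y^s,u).
\]
As $u$ is nilpotent, $I^{(s)}\subset\overline{I^sT}\cap R=\overline{I^s}$. So $\wv(I)=v(I)$ for every valuation $v$ on $R$. But $u\notin I^2T$, so no symbolic power lies in $I^2$, and $\rho_a(I)=\infty$.
\end{example}

One might hope that $\sigma(r)-\rho_a(I)r$ is eventually periodic whenever $\rho_a(I)$ is rational. The next example rules this out. It uses the idea of Cutkosky and Srinivas~\cite{CS93} of producing non-periodic linear systems from Frobenius orbits on a curve.

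\begin{example}\label{ex:nonperiodic}
Let $\kk$ be an algebraic closure of $\mathbb F_3(t)$, and let $X$ be the plane curve $x^4+y^4+z^4=0$, which has genus $3$. Let $F:X(\kk)\to X(\kk)$ raise the coordinates to the ninth power. The tangent line at any point $Q'$ cuts out the divisor $3Q'+F(Q')$. Fix a point $P$ defined over $\mathbb F_9$. Then $3Q'+F(Q')\sim4P$, that is,
\[
F(Q')-P\sim-3(Q'-P).
\]
Fix a point $Q$ not defined over $\overline{\mathbb F}_3$, and put $\eta=Q-P$. The points $F^i(Q)$ are distinct and $F^i(Q)-P\sim(-3)^i\eta$. Hence the class $[\eta]$ has infinite order.

Let $H=7P+Q$ and $R=\bigoplus_{d\ge0}H^0(X,dH)$. This is a normal graded domain of dimension two. Let $I=\bigoplus_dH^0(X,dH-P)$ be the prime ideal of $P$. On a curve of genus $g$, multiplication of sections is surjective for two divisors of degree at least $2g+1$~\cite[Theorem~6]{Mum70}. Therefore
\[
I^{(s)}=\bigoplus_{d\ge0}H^0(X,dH-sP),\qquad I^r=\bigoplus_{d\ge r}H^0(X,dH-rP).
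\]
So for $n\ge1$ we have $I^{(s)}\subset I^{n+1}$ if and only if $s\ge n+1$ and $H^0(X,nH-sP)=0$. Let $j(n)$ be the least integer $j$ with $H^0(X,n\eta+jP)\ne0$. By Riemann--Roch, $0\le j(n)\le3$. Since $nH-sP=n\eta+(8n-s)P$, we find
\[
\sigma(n+1)=8n+1-j(n).
\]
In particular, $\rho_a(I)=8$.

We claim that $j$ is not eventually periodic. Let $Y\cong X$ be the curve in $\Pic^0(X)$ consisting of the classes $[Q'-P]$. Then $j(n)\le1$ exactly when $n[\eta]\in Y$, and this holds for all $n=9^i$. If $j$ were eventually periodic with period $b$, there would be an $a$ with $(a+bm)[\eta]\in Y$ for all $m\ge0$. These classes are distinct, hence dense in $Y$. Translation by $b[\eta]$ would then be an automorphism of $Y$ of infinite order, which is impossible in genus $3$.
\end{example}

We now replace the powers of $J$ by a \emph{filtration} $\fb_\bullet$, meaning a decreasing sequence of ideals with $\fb_r\fb_{r'}\subset\fb_{r+r'}$. We define $\rho_a(I,\fb_\bullet)$ with $\fb_r$ in place of $J^r$. If $I\not\subset\sqrt{\fb_1}$, then no $\fb_r$ contains a symbolic power of $I$, so we exclude this case.

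A \emph{semivaluation} on $R$ is a map $v:R\to[0,\infty]$ with $v(0)=\infty$, $v(1)=0$, $v(xy)=v(x)+v(y)$, and $v(x+y)\ge\min\{v(x),v(y)\}$. We define $\wv(I)$ as before and put $\wv(\fb_\bullet)=\lim v(\fb_r)/r=\inf v(\fb_r)/r$.

\begin{theorem}\label{thm:filtration}
Let $I$ be a nonzero proper ideal in a regular domain $R$, and let $\fb_\bullet$ be any filtration with $I\subset\sqrt{\fb_1}$. Then
\[
\rho_a(I,\fb_\bullet)=\rho_a(I,\overline{\fb_\bullet})=\max\left\{\frac{\wv(\fb_\bullet)}{\wv(I)}: v\text{ is a semivaluation with }v(I)=1\right\}.
\]
\end{theorem}
\begin{proof}
Let $\mathcal X$ be the set of semivaluations with $v(I)=1$. It contains a multiple of a Rees valuation of $I$. It is closed in the product $[0,\infty]^R$, and so it is compact. For each ideal $\fa$, the function $v\mapsto v(\fa)$ is continuous, being the minimum over a finite generating set. Since $\fb_r$ contains a power of $I$, the function $v\mapsto v(\fb_r)$ is finite on $\mathcal X$.

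By theorems of Johnson~\cite{J14} and Murayama~\cite[Theorem~B]{Mur22}, there is an $h$ such that $I^{(n(s+h))}\subset(I^{(s+1)})^n$ for all $n\ge1$ and $s\ge0$. Therefore
\begin{equation}\label{eq:uniform}
s\wv(I)\le v(I^{(s)})\le(s+h)\wv(I)\qquad\text{for all }v\in\mathcal X.
\end{equation}
Taking $s=1$ gives $1/(h+1)\le\wv(I)\le1$. It follows that $v(I^{(s)})/s$ converges to $\wv(I)$ uniformly on $\mathcal X$, so $\wv(I)$ is a positive continuous function of $v$. Put
\[
\gamma_r=\max_{v\in\mathcal X}\frac{v(\fb_r)}{\wv(I)},\qquad \gamma=\lim_{r\to\infty}\frac{\gamma_r}{r}=\inf_r\frac{\gamma_r}{r}.
\]
The limit exists because $\gamma_r$ is subadditive.

Every $v\in\mathcal X$ satisfies $\wv(\fb_\bullet)\le\gamma\wv(I)$. The sets
\[
\mathcal X_j=\{v\in\mathcal X: v(\fb_{2^j})\ge2^j\gamma\,\wv(I)\}
\]
are closed and nonempty, and they decrease because $v(\fb_{2r})\le2v(\fb_r)$. A point of their intersection has $\wv(\fb_\bullet)=\gamma\wv(I)$. So the maximum in the statement exists and equals $\gamma$.

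Let $\tau(r)$ and $\overline\tau(r)$ be the least $s$ with $I^{(s)}\subset\fb_r$ and $I^{(s)}\subset\overline{\fb_r}$, respectively. Semivaluations take the same value on an ideal and on its integral closure, so~\eqref{eq:uniform} gives $\gamma_r-h\le\overline\tau(r)\le\tau(r)$.

Now fix $m$, and let $\ell$ be the number of generators of $\fb_m$. Suppose that $s\ge(n+\ell)\gamma_m$. A discrete valuation $v$ on $R$ either has $v(I)=0$, in which case $v(\fb_m)=0$, or has a multiple in $\mathcal X$. In both cases $v(I^{(s)})\ge(n+\ell)v(\fb_m)$. By the valuative criterion and the Brian\c{c}on--Skoda theorem for regular rings~\cite{LS81},
\[
I^{(s)}\subset\overline{\fb_m^{n+\ell}}\subset\fb_m^n\subset\fb_{mn}.
\]
Taking $n=\lceil r/m\rceil$ shows that $\limsup\tau(r)/r\le\gamma_m/m$. Since $m$ is arbitrary, both $\tau(r)/r$ and $\overline\tau(r)/r$ tend to $\gamma$. We conclude as in Remark~\ref{r:limit}.
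\end{proof}

\begin{remark}
The use of a compact space of normalized valuations follows Jonsson and Musta\c{t}\u{a}~\cite{JM12}. H\`a~\cite[Theorem~5.14]{Ha26} has a related attainment theorem for linearly bounded filtrations in a local domain. Hu~\cite{Hu26} studies non-Noetherian families through the Newton--Okounkov regions of their initial ideals.
\end{remark}

\begin{example}\label{ex:singular}
Let $I=(x,y)\subset\kk[x,y]$. For $\fb_r=(x,y^r)$ we have $\tau(r)=r$, but $\wv(\fb_\bullet)=0$ unless $v(x)=\infty$. So semivaluations are needed in Theorem~\ref{thm:filtration}. For $\fb_r=I^{r+\lceil\sqrt r\rceil}$, the error $\tau(r)-r$ is unbounded.

The hypothesis on the ring cannot simply be dropped either. In $\kk[x,y,z]/(xz)$, the prime $I=(x,y)$ has $I^{(s)}=(x,y^s)$. Let $\fb_r=(x^2,y^r)$. Every semivaluation has $\wv(\fb_\bullet)=\wv(I)$, since both are $0$ if $v(x)<\infty$ and both are $v(y)$ otherwise. Yet $x\notin\overline{\fb_r}$, so $\rho_a(I,\overline{\fb_\bullet})=\infty$.
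\end{example}

\section{Asymptotic resurgence and completion}\label{s:main}

We return to the generality of Notation~\ref{n:setup}. The set $\mathcal P=\bigcup_{r\ge1}\Ass(R/J^r)$ is finite by Brodmann's theorem~\cite{Bro79}.

\begin{definition}\label{d:formal}
A \emph{formal Rees valuation} of $J$ is a Rees valuation $v$ of $JD$, where $D=\widehat{R_P}/\q$ for some $P\in\mathcal P$ and $\q\in\Ass(\widehat{R_P})$. For such a $v$ we write
\[
v(J)=v(JD),\qquad \wv(I)=\lim_{s\to\infty}\frac{v(I_D^{(s)})}{s}.
\]
\end{definition}

There are finitely many formal Rees valuations. Note that $\wv(I)$ is defined using $I_D^{(s)}$, which may be much larger than $I^{(s)}D$. We begin with some formal properties of $\sigma$.

\begin{lemma}\label{l:formal}
Let $R'$ be a Noetherian $R$-algebra.
\begin{enumerate}
\item If $N\subset M$ are finitely generated $R'$-modules, there is a $k$ such that $N\cap I_M^{(s+k)}\subset I_N^{(s)}$ and $\sigma_N(r)\le\sigma_M(r+k)$ for all $r$ and $s$.
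\item If $R''$ is a flat Noetherian $R'$-algebra, then $I_{R''}^{(s)}=I_{R'}^{(s)}R''$. If it is faithfully flat, then $\sigma_{R''}=\sigma_{R'}$.
\item We have $\sigma=\max_{P\in\mathcal P}\sigma_{\widehat{R_P}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the Artin--Rees lemma gives a $k$ with $N\cap I^{s+k}M\subset I^sN$ and $N\cap J^{r+k}M\subset J^rN$. The first containment gives the first claim. The second gives the other, since $I_N^{(s)}\subset N\cap I_M^{(s)}$.

For (2), $I_{R'}^{(s)}$ is the kernel of $R'\to(R'/I^sR')_W$, and flat base change preserves kernels. Faithfully flat base change also detects containments.

For (3), an ideal lies in $J^r$ if and only if it does so after localizing at every $P\in\mathcal P$. Now apply (2).
\end{proof}

The main step is to pass from a domain to a primary thickening. Given a containment modulo the nilradical, one could write an element of a symbolic power as an element of an ordinary power plus a nilpotent, and then repeat the argument on the nilpotent part. That would multiply the slopes. To avoid this loss, we need one lift that respects symbolic and ordinary powers at the same time. The next lemma supplies it, using Hensel's lemma in characteristic zero and Teichm\"uller's construction otherwise.

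\begin{lemma}\label{l:lift}
Let $T$ be a complete local ring with perfect residue field and a single associated prime $\q$, and let $D=T/\q$. There are a module-finite extension $T\subset T'\subset T_\q$, integers $q\ge1$ and $k_0\ge0$, and a map $\theta:D\to T'$ with the following properties, where $\n=T'\cap\q T_\q$.
\begin{enumerate}
\item We have $T'/\n=D$, and $x\mapsto x^q$ is a finite ring endomorphism of $D$.
\item The map $\theta$ is multiplicative, and $\theta(x)$ reduces to $x^q$ modulo $\n$.
\item For every ideal $\fa\subset T$ and every $n\ge0$, we have $\theta(\fa^{n+k_0}D)\subset\fa^{qn}T'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The ring $T_\q$ is Artinian and contains $T$. Choose $k_0$ with $(\q T_\q)^{k_0}=0$.

Suppose first that $D$ has characteristic $p>0$, so that $p\in\q$. If $a\equiv b$ modulo $\q^j$ with $j\ge1$, then $a^p\equiv b^p$ modulo $\q^{j+1}$ by the binomial theorem. Put $q=p^{k_0}$ and $T'=T$. For $x\in D$, the $q$th power of a lift of $x$ to $T$ is independent of the lift; call it $\theta(x)$. Then (2) is clear, and (3) follows by choosing the lift in $\fa^{n+k_0}$. Property (1) holds because $D$ is complete with perfect residue field.

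Now suppose that $D$ has characteristic zero. The Cohen structure theorem gives a local map $\Lambda\to T$ inducing an isomorphism on residue fields. Here $\Lambda$ is either a field or a complete discrete valuation ring with uniformizer $p$, and in the latter case $p\ne0$ in $D$. By lifting parameters from $D$, we extend it to a finite map $A=\Lambda[[x_1,\ldots,x_m]]\to T$ such that $A\to D$ is injective.

Put $F=\Frac A$ and $L=\Frac D$. Then $T_\q$ is an Artinian local $F$-algebra whose residue field $L$ is finite and separable over $F$. Lifting a primitive element by Hensel's lemma gives an $F$-algebra section $\theta:L\to T_\q$. Put $q=1$ and $T'=T[\theta(D)]$. This ring is finite over $T$ because $\theta(D)$ is finite over $A$, and (1) and (2) hold. Finally, $\theta$ is a ring homomorphism with $\theta(\fa D)\subset\fa T'+\n$, so
\[
\theta(\fa^{n+k_0}D)\subset(\fa T'+\n)^{n+k_0}\subset\fa^nT'.\qedhere
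\]
\end{proof}

Since $\theta$ lifts only $q$th powers, we must express symbolic powers in terms of them.

\begin{lemma}\label{l:roots}
Let $D$ be a Noetherian domain and an $R$-algebra, and suppose that $x\mapsto x^q$ is a finite ring endomorphism of $D$. There are $b_1,\ldots,b_m\in D$ and a nonzero $c\in D$ such that, for all $s\ge0$ and $x\in I_D^{(q(s+\mu))}$, we can write
\[
cx=\sum_ib_ix_i^q\qquad\text{with }x_i\in I_D^{(s)}.
\]
\end{lemma}
\begin{proof}
Let $D^q$ be the subring of $q$th powers. Choose a basis $b_1,\ldots,b_m\in D$ of $\Frac D$ over $\Frac D^q$, and a nonzero $c\in D^q$ with $cD\subset\bigoplus D^qb_i$. The equation $cx=\sum b_i\phi_i(x)^q$ defines additive maps $\phi_i:D\to D$ which satisfy $\phi_i(y^qx)=y\phi_i(x)$.

If $I=(f_1,\ldots,f_\mu)$, then $I^{q(s+\mu)}\subset(f_1^q,\ldots,f_\mu^q)^s$. Hence $\phi_i(I^{q(s+\mu)}D)\subset I^sD$. If $wx\in I^{q(s+\mu)}D$ with $w\in W$, it follows that $w\phi_i(x)=\phi_i(w^qx)\in I^sD$. So we may take $x_i=\phi_i(x)$.
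\end{proof}

\begin{proposition}\label{p:thickening}
Let $T$, $D$, and $q$ be as in Lemma~\ref{l:lift}, and suppose that $T$ is an $R$-algebra. There is a $k$ such that
\[
\sigma_T(qr)\le q\bigl(\sigma_D(r+k)+k\bigr)\qquad\text{for all }r.
\]
\end{proposition}
\begin{proof}
We keep the notation of Lemmas~\ref{l:lift} and~\ref{l:roots}. The ideal $\n$ is nilpotent. Elements of $T'\smallsetminus\n$ are units in $T_\q$, so they are nonzerodivisors in $T'$. We first observe that
\begin{equation}\label{eq:theta}
\theta\bigl(I_D^{(s+k_0)}\bigr)\subset I_{T'}^{(qs)}.
\end{equation}
Indeed, suppose that $wx\in I^{s+k_0}D$, and let $\overline w$ be the image of $w\in W$ in $D$. Then $\theta(\overline w)\theta(x)\in I^{qs}T'$. Since $w^q-\theta(\overline w)$ is nilpotent, $\theta(\overline w)$ divides a power of $w$ in $T'$. This proves~\eqref{eq:theta}.

Let $\Theta_s$ be the ideal of $T'$ generated by $\theta(I_D^{(s)})$. We claim that for every ideal $N\subset T'$ there are $c_N\in T'\smallsetminus\n$ and $k_N\ge0$ such that
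\begin{equation}\label{eq:claim}
c_N\Bigl(N\cap I_{T'}^{(q(s+k_N))}\Bigr)\subset\Theta_s\qquad\text{for all }s\ge0.
\end{equation}
We induct on the length of $N_\n$. If the length is zero, then $N=0$. Otherwise $N_\n$ maps onto $\Frac D$, and clearing denominators gives a nonzero $T'$-linear map $\pi:N\to D$. The claim holds for $N'=\ker\pi$ by induction. Choose $z\in N$ with $d=\pi(z)\ne0$. Let $k_1$ be the constant of Lemma~\ref{l:formal}(1) for $N\subset T'$, and put
\[
k_N=k_{N'}+k_0+\mu+k_1.
\]

Let $x\in N\cap I_{T'}^{(q(s+k_N))}$. Then $x\in I_N^{(q(s+k_{N'}+k_0+\mu))}$, so $\pi(x)$ lies in the corresponding symbolic power in $D$. By Lemma~\ref{l:roots},
\[
c\,\pi(x)=\sum b_ix_i^q\qquad\text{with }x_i\in I_D^{(s+k_{N'}+k_0)}.
\]
Fix lifts $\tilde c,\tilde d,\tilde b_i\in T'$ of $c,d,b_i$, independent of $x$ and $s$, and set
\[
y=\tilde c\,\tilde d\,x-\sum\tilde b_i\,\theta(x_i)\,z.
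\]
Then $y\in N$ and $\pi(y)=d\bigl(c\pi(x)-\sum b_ix_i^q\bigr)=0$. Together with~\eqref{eq:theta}, this gives $y\in N'\cap I_{T'}^{(q(s+k_{N'}))}$. Hence $c_{N'}y\in\Theta_s$. Each $\theta(x_i)$ also lies in $\Theta_s$, so $c_{N'}\tilde c\,\tilde d\,x\in\Theta_s$. This proves~\eqref{eq:claim} with $c_N=c_{N'}\tilde c\,\tilde d$.

Now take $N=T'$, and write $a=c_{T'}$ and $k_2=k_{T'}$. The Artin--Rees lemma for the $T$-modules $aT\subset T'$ gives a $k_3$ with $aT\cap J^{t+k_3}T'\subset aJ^tT$ for all $t$. Suppose that $I_D^{(s)}\subset J^{r+k_3+k_0}D$. By Lemma~\ref{l:lift}(3), $\Theta_s\subset J^{q(r+k_3)}T'$. So~\eqref{eq:claim} yields
\[
a\,I_T^{(q(s+k_2))}\subset aT\cap J^{qr+k_3}T'\subset aJ^{qr}T.
\]
Cancelling the nonzerodivisor $a$, we get $I_T^{(q(s+k_2))}\subset J^{qr}T$. The proposition follows with $k=\max\{k_2,k_3+k_0\}$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $R$ be a Noetherian ring, $W$ a multiplicative set, $I$ an ideal, and $J$ a proper ideal. Then
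\[
\rho_a(I,J)=\max\left\{\frac{v(J)}{\wv(I)}: v\text{ is a formal Rees valuation of }J\right\}.
\]
If this number is finite, there is a constant $C$ such that
\[
|\sigma(r)-\rho_a(I,J)\,r|\le C\qquad\text{for all }r.
\]
If it is infinite, then for large $r$ no $I^{(s)}$ is contained in $J^r$.
\end{theorem}
\begin{proof}
Let $\rho$ denote the maximum. By Remark~\ref{r:limit}, it is enough to show that $\sigma$ has slope $\rho$. By Theorem~\ref{t:domain}, each domain $D=\widehat{R_P}/\q$ in Definition~\ref{d:formal} has a slope, and $\rho$ is the largest of these slopes.

Choose a $D$ of slope $\rho$. Since $\q$ is an associated prime, $D$ embeds in $\widehat{R_P}$ as a module. Lemma~\ref{l:formal} gives a $k$ with
\[
\sigma_D(r)\le\sigma_{\widehat{R_P}}(r+k)\le\sigma(r+k).
\]
This settles the case $\rho=\infty$, and it gives $\sigma(r)\ge\rho r-O(1)$ otherwise.

It remains to prove that $\sigma(r)\le\rho r+O(1)$ when $\rho<\infty$. By Lemma~\ref{l:formal}(3), we may fix $P\in\mathcal P$ and bound $\sigma_{\widehat{R_P}}$. Choose a faithfully flat local map $\widehat{R_P}\to R'$, where $R'$ is a complete Noetherian local ring with perfect residue field~\cite[Chapitre~IX, Appendice]{Bou83}. Then $\sigma_{\widehat{R_P}}=\sigma_{R'}$. A minimal primary decomposition of the zero ideal embeds $R'$ in a finite direct sum of rings $T=R'/Q$, where $Q$ is primary to some $\q'\in\Ass(R')$. The function $\sigma$ of a direct sum is the maximum of those of the summands. So by Lemma~\ref{l:formal}(1), it suffices to bound each $\sigma_T$.

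By flatness, $\q'\in\Ass(R'/\q R')$ for some $\q\in\Ass(\widehat{R_P})$~\cite[Theorem~23.2]{Mat86}. Thus $D'=R'/\q'$ embeds as a module in $R'/\q R'$, which is faithfully flat over $D=\widehat{R_P}/\q$. Lemma~\ref{l:formal} gives a $k'$ with
\[
\sigma_{D'}(r)\le\sigma_D(r+k')\le\rho r+O(1).
\]
Proposition~\ref{p:thickening}, applied to $T$ and its reduced ring $D'$, now gives $\sigma_T(qr)\le\rho qr+O(1)$. Since $\sigma_T$ is nondecreasing, $\sigma_T(r)\le\rho r+O(1)$.
\end{proof}

Our first corollary recovers Swanson's theorem. It also extends a result of DiPasquale and Drabkin~\cite[Proposition~2.2]{DD21} to all Noetherian rings.

\begin{corollary}\label{cor:swanson}
The following are equivalent.
\begin{enumerate}
\item Every power of $J$ contains some $I^{(s)}$.
\item Every formal Rees valuation $v$ of $J$ has $\wv(I)>0$.
\item There is an $h$ with $I^{(hr)}\subset J^r$ for all $r$.
\end{enumerate}
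When these hold, either $\rho(I,J)=\rho_a(I,J)$, or the supremum defining $\rho(I,J)$ is attained and hence rational.
\end{corollary}
\begin{proof}
A trivial valuation has $\wv(I)\in\{0,\infty\}$, so (2) says that the maximum in Theorem~\ref{thm:main} is finite. By that theorem, so do (1) and (3). For the last statement, $\rho(I,J)$ is the supremum of the numbers $(\sigma(r)-1)/r$, and these converge to $\rho_a(I,J)$.
\end{proof}

Finally we return to~\eqref{eq:DFMS}. Put $\overline\rho(I,J)=\sup\{s/r: I^{(s)}\not\subset\overline{J^r}\}$.

\begin{corollary}\label{cor:closure}
Suppose that $\widehat{R_P}$ has no embedded primes for each $P\in\mathcal P$. Then $\rho_a(I,J)=\overline\rho(I,J)$. If moreover $R$ is a domain and $J\ne0$, then
\[
\rho_a(I,J)=\max_v\frac{v(J)}{\wv(I)},
\]
where $v$ runs over the Rees valuations of $J$ in $R$.
\end{corollary}
\begin{proof}
If $f\in I^{(s)}\smallsetminus\overline{J^r}$, then $f^t\in I^{(st)}\smallsetminus J^{rt}$ for every $t$. Hence $\overline\rho(I,J)\le\rho_a(I,J)$.

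Conversely, let $s/r<\rho_a(I,J)$. By Theorem~\ref{thm:main}, there is a formal Rees valuation $v$, on some $D=\widehat{R_P}/\q$, with $s\wv(I)<rv(J)$. After replacing $(s,r)$ by a multiple, we find $f\in\widehat{R_P}$ and $w\in W$ with
\[
wf\in I^s\widehat{R_P}+\q\qquad\text{and}\qquad v(f)<rv(J).
\]
Since $\q$ is a minimal prime, $a\q^n=0$ for some $a\notin\q$ and some $n$. Then $a(wf)^{m+n}\in I^{sm}\widehat{R_P}$ for all $m$, so $af^{m+n}\in I^{(sm)}\widehat{R_P}$ by Lemma~\ref{l:formal}(2). For large $m$ we have $v(af^{m+n})<rm\,v(J)$. Therefore $I^{(sm)}\not\subset\overline{J^{rm}}$, and $s/r\le\overline\rho(I,J)$.

The last statement now follows by the argument of~\cite{DFMS19}. If $I^{(s)}\not\subset\overline{J^r}$, then some Rees valuation has $s\wv(I)\le v(I^{(s)})<rv(J)$. If instead we start from a Rees valuation with $s\wv(I)<rv(J)$, then $v(I^{(st)})<rt\,v(J)$ for large $t$, so $I^{(st)}\not\subset\overline{J^{rt}}$. Thus $\overline\rho(I,J)$ is the stated maximum.
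\end{proof}

\begin{remark}
The hypothesis of Corollary~\ref{cor:closure} holds if $R$ is Cohen--Macaulay, or if $R$ is excellent and has no embedded primes. Examples~\ref{ex:embedded} and~\ref{ex:domain} show that it cannot be omitted. The constant $C$ in Theorem~\ref{thm:main} is allowed to depend on $I$, $J$, and $W$; we have not proved any uniformity in these data.
\end{remark}

\end{document}
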